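\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ess}{\operatorname{spec}_{\rm ess}}
\newcommand{\sub}{\operatorname{sub}}

\begin{document}

\title{\bf Discrete Mass Spectrum of the Klein-Gordon Equation and Refocusing of Light}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We study square integrable Klein-Gordon solutions on spatially compact
Lorentzian manifolds which expand at least exponentially in both
directions of time. No symmetry is assumed. On every asymptotically
de Sitter space we prove that the d'Alembertian is essentially
self-adjoint and find its essential spectrum. It is the whole real line
unless a return map for light rays is periodic. For superexponential
expansion we determine the conformal classes in which the d'Alembertian
always has a compact resolvent. In these classes the entire mass
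spectrum is discrete, the multiplicities are finite, and smooth finite
action solutions form an orthonormal basis.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a Lorentzian manifold of dimension $n+1$ and signature
$(+,-,\dots,-)$, and let $\square=\nabla_\mu\nabla^\mu$. We say that a
real number $\lambda$ belongs to the {\it mass spectrum} if the
Klein-Gordon equation
\begin{equation}\label{KG}
\square f+\lambda f=0
\end{equation}
has a nonzero solution $f\in C^2(M)$ which is square integrable over
space and time,
\begin{equation}\label{L2}
\int_M |f|^2\sqrt{|g|}\,dx<\infty .
\end{equation}
A real solution has a {\it finite action} if the integral
\begin{equation}\label{act}
\frac12\int_M[(\nabla f,\nabla f)-\lambda f^2]\sqrt{|g|}\,dx
\end{equation}
converges absolutely.

Kozlov \cite{Koz} considered this problem on de Sitter space. There the
mass spectrum is discrete, but the multiplicities are infinite and the
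solutions do not span $L^2(M)$. Kozlov and Volovich \cite{KV,KV2}
proposed (\ref{L2}) as a mechanism for the quantization of mass. On
rapidly expanding Friedman type manifolds they obtained a discrete
sequence of masses for each {\it fixed} eigenfunction of the spatial
Laplacian. They asked for an extension to more general manifolds and
for a spectral theory of the hyperbolic operator.

Discreteness in each spatial mode does not imply quantization of mass.
We show that the masses of all modes together are generically dense in
$\mathbb R$ (Theorem 1). Our aim is to find out when the whole spectrum
is discrete. The answer depends on light rays. Send a ray from past
infinity, reflect it at future infinity and follow it back. This
defines a {\it return map} $\kappa$ on the space of rays. For
$n\ge2$ and compact spatial sections the main results are the
following.

\begin{itemize}
\item On every asymptotically de Sitter space the operator $-\square$
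is essentially self-adjoint. If $\kappa$ is not periodic, its spectrum
is $\mathbb R$. If $\kappa$ is periodic, its essential spectrum
consists of a half-line and a sequence given by a quantization rule
(Theorem 3).
\item The operator $-\square$ has a compact resolvent for all
superexponentially expanding metrics of a conformal class if and only
if $\kappa$ is periodic and one phase is nonresonant. Then the whole
mass spectrum is discrete, the multiplicities are finite, and finite
action solutions form a basis of $L^2(M)$ (Theorem 4). There are such
classes in dimension $3+1$.
\end{itemize}

Spectral theory on exact de Sitter space is treated in \cite{Str,DGa},
and square integrable eigenfunctions on locally symmetric spaces are
constructed in \cite{KK}. Without symmetry, essential self-adjointness
is known for asymptotically Minkowski and asymptotically static spaces
\cite{VasS,NT,JMS}, and it can fail in general \cite{Kam}. The closest
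results on asymptotically de Sitter spaces are those of Vasy
\cite{Vas}, who showed that the scattering operator is a Fourier
integral operator, and of Zeitoun \cite{Zei}, who constructed a Feynman
inverse. In \cite{Zei} self-adjointness on these spaces is left open
and is described as work in progress. We know of no earlier description
of their spectrum, and of no earlier globally hyperbolic manifold whose
d'Alembertian was shown to have a compact resolvent.

Several ideas used below come from other problems. For elliptic
operators the link between clustering of eigenvalues and periodicity of
geodesics is due to Duistermaat and Guillemin \cite{DG}, Helton
\cite{Hel} and Weinstein \cite{Wei}. A return map along characteristics
governs the Dirichlet problem for the string equation \cite{Joh}.
Arithmetic conditions which remove the essential spectrum occur for
time-periodic waves on balls and spheres \cite{BM,Sch}.

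Section 2 deals with the Friedman type manifolds. In Sections 3 and 4
the general problem is reduced to one unitary operator on a spatial
section. The two main theorems are proved in Sections 5 and 6.

\section{Solutions on the Friedman type manifolds}

Everywhere below $N$ is a closed connected manifold of dimension
$n\ge2$. Take $M=\mathbb R\times N$ with the metric
\begin{equation}\label{Fr}
ds^2=dt^2-a^2(t)\,dl^2 ,
\end{equation}
where $a$ is smooth and positive and $dl^2$ is a Riemannian metric on
$N$. If $-\Delta\Phi=q\Phi$, then for $f=B(t)a^{-n/2}\Phi(y)$ the
problem (\ref{KG}), (\ref{L2}) becomes
\begin{equation}\label{SL}
-\ddot B+v_qB=\lambda B,\qquad B\in L^2(\mathbb R),\qquad
v_q=\frac n2\dot H+\frac{n^2}4H^2-\frac q{a^2},
\end{equation}
with $H=\dot a/a$. If $v_q\to\infty$ as $|t|\to\infty$, the spectrum of
(\ref{SL}) is a sequence $\mu_1(q)<\mu_2(q)<\dots$ tending to infinity.
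This is Theorem 1 of \cite{KV}. Let us now take all $q$ into account.

\medskip
{\bf Theorem 1.} {\it Suppose that $v_q(t)\to\infty$ as $|t|\to\infty$
for every $q\ge0$. Then for all $C$ in a dense $G_\delta$ subset of
$(0,\infty)$ the mass spectrum of the metric $dt^2-C^2a^2(t)dl^2$ is
dense in $\mathbb R$.}

\medskip
{\bf Proof.} Let $q_j$ be the eigenvalues of $-\Delta$. The mass
spectrum contains all numbers $\mu_k(q_j/C^2)$. By the min-max
principle $\mu_k(q)$ is nonincreasing and tends to $-\infty$ as
$q\to\infty$. It is continuous, because $v_{q+1}$ is bounded below and
so $a^{-2}\le v_q+{\rm const}$, locally uniformly in $q$.

Fix an open interval $I$ and $\lambda\in I$. For large $k$ there is
$q^{(k)}$ with $\mu_k(q^{(k)})=\lambda$, and $q^{(k)}\to\infty$. Weyl's
law gives $q_{j+1}/q_j\to1$, so the ratios $q_j/q^{(k)}$ are dense in
$(0,\infty)$. Hence the open set of those $C$ for which some
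$\mu_k(q_j/C^2)$ lies in $I$ is dense. It remains to intersect these
sets over the intervals with rational ends and to apply Baire's
theorem. $\blacksquare$

\section{Solutions near conformal infinity}

We pass to metrics without symmetry. Let $M=(0,T)\times N$ and
\begin{equation}\label{met}
g=\Omega^2(\tau,y)\,\hat g,\qquad \hat g=d\tau^2-h_\tau .
\end{equation}
Here $h_\tau$, $0\le\tau\le T$, is any smooth family of Riemannian
metrics on $N$, and $\Omega>0$ is smooth on $M$. Put
$r=\min(\tau,T-\tau)$ and $\rho=r\Omega$. The signs $-$ and $+$ will
refer to the ends $\tau\to0$ and $\tau\to T$. We assume that at the two
ends
\begin{equation}\label{asy}
r\partial_r\ln\Omega\to-1,\qquad r^2\partial_r^2\ln\Omega\to1,\qquad
r\,d_y\ln\Omega\to0,\qquad \rho\to\ell_\pm ,
\end{equation}
uniformly on $N$ with all $y$-derivatives. The constants $\ell_\pm\ge0$
are the limiting Hubble radii. We call $g$ {\it asymptotically de
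Sitter} if $\ell_\pm>0$ and {\it rapidly expanding} if $\ell_\pm=0$.

The globally hyperbolic spaces of \cite{Vas} have this form with
$\ell_\pm=1$. To see this, take for $\tau$ a time function on the
compactification, transport the coordinates $y$ along its gradient and
absorb the lapse into $\Omega$. The metric (\ref{Fr}) has this form if
\begin{equation}\label{Hub}
\pm H(t)\to1/\ell_\pm\in(0,\infty],\qquad \dot H/H^2\to0\qquad
(t\to\pm\infty).
\end{equation}
In that case $d\tau=dt/a$, $\Omega=a$ and $T=\int dt/a$.
L'H\^opital's rule gives $ra|H|\to1$, and (\ref{asy}) follows.

Let $dy$ be the volume element of $h_0$, and $\gamma\,dy$ that of
$h_\tau$. We set
\begin{equation}\label{subs}
f=\Omega^{-m}\gamma^{-1/2}u,\qquad m=\frac{n-1}2,\qquad
L(\tau)=\gamma^{1/2}(1-\Delta_{h_\tau})\gamma^{-1/2}.
\end{equation}
The operator $L(\tau)\ge1$ is self-adjoint in $L^2(N,dy)$. Write
$\Lambda(\tau)=L(\tau)^{1/2}$ and denote $\partial_\tau$ by a prime.
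Under (\ref{subs}) the integral (\ref{L2}) becomes
$\int|\rho u|^2r^{-2}d\tau\,dy$, and $\square+\lambda$ becomes
$\rho^{-2}A_\lambda$, where
$$
A_\lambda=D-Q_\lambda,\qquad Du=r^2(u''+L(\tau)u),
$$
$$
Q_\lambda=r^2\Big[1+\frac{(\gamma^{1/2})''}{\gamma^{1/2}}
+m\,\square_{\hat g}\ln\Omega
+m^2\hat g^{\mu\nu}\partial_\mu\ln\Omega\,\partial_\nu\ln\Omega\Big]
-\lambda\rho^2 .
$$
Since $m+m^2=(n^2-1)/4$, the conditions (\ref{asy}) give
\begin{equation}\label{nu}
Q_\lambda\to\nu_\pm^2-\frac14\quad\mbox{in }C^\infty(N),\qquad
\nu_\pm^2=\frac{n^2}4-\lambda\ell_\pm^2 .
\end{equation}

Let $H^s$, $s\in\mathbb R$, be the Sobolev spaces on $N$, with norms
$\|\varphi\|_s=\|\Lambda(0)^s\varphi\|_{L^2}$. Cauchy data
${\bf u}=(u,u')$ will be measured in $E^s=H^s\times H^{s-1}$. Define
$$
X^s=L^2\big((0,T),r^{-2}d\tau;H^s\big),\qquad
Y^s=\{u\in X^s:\ Du\in X^s\}.
$$
Derivatives are taken in the sense of distributions, and $Y^s$ carries
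the graph norm. Let $\delta=T/2$. The same spaces on $(0,\delta)$ and
$(\delta,T)$ are denoted by $X^s_-,Y^s_-$ and $X^s_+,Y^s_+$.

We work on the first half and write $x=r=\tau$. The second half is
treated in the same way with $x=T-\tau$. A tilde marks the objects
obtained by freezing $L$ at the boundary. Thus
$\tilde D=x^2(\partial_x^2+L(0))$ and
$\tilde Y^s=\{\tilde u\in X^s_-:\tilde D\tilde u\in X^s_-\}$. We shall
use the Bessel functions $j_\nu(z)=\sqrt{\pi z/2}\,J_\nu(z)$. As
$z\to\infty$,
\begin{equation}\label{bes}
j_\nu(z)=\cos(z-\theta)+O(z^{-1}),\qquad
\frac{dj_\nu}{dz}=-\sin(z-\theta)+O(z^{-1}),
\end{equation}
where $\theta=\pi\nu/2+\pi/4$.

\medskip
{\bf Lemma 1.} {\it (a) If $\tilde u$ lies in the unit ball of
$\tilde Y^s$, then $\tilde{\bf u}={\bf w}_1+{\bf w}_2$ with
$$
\|{\bf w}_1(x)\|_{E^{s+1/2}}\le C,\qquad
\|{\bf w}_2(x)\|_{E^{s+1}}\le Cx^{-1/2},\qquad 0<x\le\delta,
$$
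and the first component of ${\bf w}_2$ is zero. The map
$\tilde u\mapsto\tilde{\bf u}(\delta)$ takes $\tilde Y^s$ onto
$E^{s+1/2}$.

(b) For $\nu>0$ the operator $\tilde D-\nu^2+\frac14$ maps
$\tilde Y^s$ onto $X^s_-$. The map
$\varphi\mapsto j_\nu(x\Lambda(0))\varphi$ is an isomorphism of
$H^{s+1/2}$ onto its kernel.}

\medskip
{\bf Proof.} Expand in eigenfunctions of $\Lambda(0)$. It is enough to
treat one coefficient $u$, with eigenvalue $k\ge1$ and $s=0$, and to
obtain constants independent of $k$. Put $z=kx$, $F=z^2(u_{zz}+u)$ and
$$
\mu^2=\int_0^{k\delta}(|u|^2+|F|^2)z^{-2}dz .
$$
The graph norm of $u$ equals $k^{1/2}\mu$.

(a) For $z\le\delta$ the rescaled Sobolev inequality on $(z/2,z)$ gives
$|u|+z|u_z|\le Cz^{1/2}\mu$. For $z\ge\delta$ variation of constants
gives
$$
|u|+|u_z|\le C\mu+C\int_\delta^{k\delta}|F|z^{-2}dz\le C\mu .
$$
Thus $|u|\le C\mu$ everywhere, $|u_x|\le Ck\mu$ for $kx>1$, and
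$|u_x|\le Cx^{-1/2}k^{1/2}\mu$ for $kx\le1$. We put into ${\bf w}_2$
the modes of $\tilde u'$ with $kx\le1$.

To prescribe the data at $x=\delta$, take
$u=\chi(z)(c_1\cos z+c_2\sin z)$, where the smooth function $\chi$
vanishes near $0$ and equals $1$ for $z\ge\delta/2$. Then
$\mu\le C(|c_1|+|c_2|)$, which proves surjectivity.

(b) The equation $z^2(u_{zz}+u)=(\nu^2-\frac14)u$ has the solutions
$j_\nu$ and $y_\nu=\sqrt{\pi z/2}\,Y_\nu$, with Wronskian $1$. Writing
$[z]=\min(z,1)$, we have $|j_\nu|\le C[z]^{1/2+\nu}$ and
$|y_\nu|\le C[z]^{1/2-\nu}$. A right inverse is given by the symmetric
kernel $j_\nu(z_<)y_\nu(z_>)$ with respect to the measure $z^{-2}dz$,
where $z_<$ and $z_>$ are the smaller and the larger of the two
arguments. It is bounded by the Schur test, since
$$
\int_0^\infty[z_<]^{1/2+\nu}[z_>]^{1/2-\nu}\,[z_1]^{1/2}
\frac{dz_1}{z_1^2}\le\Big(\frac2\nu+1\Big)[z]^{1/2}.
$$
Finally, $y_\nu^2z^{-2}$ is not integrable at $0$, while
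$\int_0^{k\delta}j_\nu^2z^{-2}dz$ lies between two positive constants
for all $k\ge1$. This gives the kernel. $\blacksquare$

\medskip
The difference $D-\tilde D$ has order two and cannot be treated as a
small perturbation. We compare the evolutions instead. Let $S(\tau)$
send ${\bf u}(0)$ to ${\bf u}(\tau)$ for the regular wave equation
$u''+L(\tau)u=0$. By the energy estimate, $S$, $\tilde S$ and their
inverses are uniformly bounded in each $E^\sigma$. Since
$L(x)-L(0)=O(x)$ from $H^\sigma$ to $H^{\sigma-2}$, Duhamel's formula
gives $S-\tilde S=O(x^2)$ from $E^\sigma$ to $E^{\sigma-1}$. By
interpolation, for $0\le\beta\le1$,
\begin{equation}\label{cmp}
S(x)-\tilde S(x),\quad S(x)^{-1}-\tilde S(x)^{-1}=O(x^{2\beta}):\
E^\sigma\to E^{\sigma-\beta}.
\end{equation}

\medskip
{\bf Lemma 2.} {\it There is an isomorphism
$G:\tilde Y^s\to Y^s_-$, $u=G\tilde u$, such that $DG=\tilde D$ and the
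maps
\begin{equation}\label{two}
\tilde u\mapsto u-\tilde u\in X^s_-,\qquad
\tilde u\mapsto{\bf u}(\delta)-S(\delta)\tilde S(\delta)^{-1}
\tilde{\bf u}(\delta)\in E^{s+1/2}
\end{equation}
are compact. For $u\in Y^s_-$ one has
\begin{equation}\label{half}
\|u(x)\|_{s+1/2}+x^{1/2}\|u'(x)\|_{s-1/2}\le C\|u\|_{Y^s_-},
\end{equation}
and $u\mapsto{\bf u}(\delta)$ maps $Y^s_-$ onto $E^{s+1/2}$.
Multiplication by a function of class $C([0,\delta];C^\infty(N))$ which
vanishes at $x=0$ is compact from $Y^s_-$ to $X^s_-$.}

\medskip
{\bf Proof.} Let $\tilde u$ lie in the unit ball of $\tilde Y^s$ and let
$F=\tilde D\tilde u$. Define
$$
{\bf u}(x)=S(x)\big[\tilde S(x)^{-1}\tilde{\bf u}(x)+{\bf d}(x)\big],
$$
$$
{\bf d}(x)=\int_0^x\big(S(z)^{-1}-\tilde S(z)^{-1}\big)
\big(0,z^{-2}F(z)\big)dz .
$$
By (\ref{cmp}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{d}
\|{\bf d}(x)\|_{E^{s+1-\beta}}\le
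C\int_0^xz^{2\beta-1}\frac{\|F(z)\|_s}z\,dz\le Cx^{2\beta-1/2},\qquad
\frac14<\beta\le1 .
\end{equation}
Since $(\tilde S^{-1}\tilde{\bf u})'=\tilde S^{-1}(0,x^{-2}F)$, we get
$(S^{-1}{\bf u})'=S^{-1}(0,x^{-2}F)$. This means that ${\bf u}=(u,u')$
and $Du=F$. Next,
$$
{\bf u}-\tilde{\bf u}=(S-\tilde S)\tilde S^{-1}{\bf w}_1
+(S-\tilde S)\tilde S^{-1}{\bf w}_2+S{\bf d}.
$$
Estimate the three terms by (\ref{cmp}) and (\ref{d}), first with
$\beta=\frac12,1,1$ and then with $\beta=0,\frac12,\frac12$. This gives
\begin{equation}\label{dif}
\|{\bf u}(x)-\tilde{\bf u}(x)\|_{E^s}\le Cx,\qquad
\|{\bf u}(x)-\tilde{\bf u}(x)\|_{E^{s+1/2}}\le C .
\end{equation}
So $G$ is bounded into $Y^s_-$. It is injective, because $u=0$ implies
$F=0$, ${\bf d}=0$ and $\tilde u=0$.

Let us show that a given $u\in Y^s_-$ lies in the range. By Lemma 1(b)
with $\nu=\frac12$ we can subtract an element of the range and assume
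$Du=0$. Then ${\bf u}(x)=S(x)(\varphi,\psi)$ with distributions
$\varphi,\psi$. Since $x^{-2}$ is not integrable, $\varphi=0$. Put
$\tilde u=\sin(x\Lambda(0))\Lambda(0)^{-1}\psi$ and suppose that
$\psi\in H^{\sigma-1/2}$ with $\sigma<s$. By (\ref{cmp}) with
$\beta=\frac38$ we have $\|u-\tilde u\|_{\sigma+1/8}\le Cx^{3/4}$.
Hence $\tilde u\in X_-^{\sigma_1}$ with
$\sigma_1=\min(s,\sigma+\frac18)$. As $j_{1/2}=\sin$, Lemma 1(b) yields
$\psi\in H^{\sigma_1-1/2}$. After finitely many steps
$\tilde u\in\tilde Y^s$, and $u=G\tilde u$.

Thus $G$ is an isomorphism, and (\ref{half}) follows from (\ref{dif})
and Lemma 1(a). By these bounds and the theorems of Rellich and
Arzel\`a-Ascoli, the unit balls of $Y^s_-$ and $\tilde Y^s$ are
precompact in $C([\varepsilon,\delta];H^s)$ for every $\varepsilon>0$.
The contribution of $(0,\varepsilon)$ to the norm in $X^s_-$ is
uniformly small for a multiplier vanishing at $0$, and by (\ref{dif})
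also for $u-\tilde u$. So both these maps are compact. The second map
in (\ref{two}) equals $S(\delta){\bf d}(\delta)$. By (\ref{d}) it is
bounded into $E^{s+2/3}$, hence compact into $E^{s+1/2}$.

Finally, $\tilde u\mapsto{\bf u}(\delta)$ is a compact perturbation of
a surjection, so its range is closed. The range contains all smooth
data and therefore equals $E^{s+1/2}$. $\blacksquare$

\medskip
The gain of half a derivative in (\ref{half}) allows integration by
parts. We use a regularization, as is done in \cite{VasS} for
asymptotically Minkowski spaces.

\medskip
{\bf Lemma 3.} {\it For all $u,v\in Y^0$ one has
$(Du,v)_{X^0}=(u,Dv)_{X^0}$.}

\medskip
{\bf Proof.} Let $J=(1+\varepsilon L(0))^{-1}$ and
$w(\tau)=(u',Jv)-(Ju,v')$, with the pairing of $L^2(N)$. Then
$$
w'=r^{-2}\big[(Du,Jv)-(Ju,Dv)\big]+([L,J]u,v).
$$
Here $[L,J]=\varepsilon J[L(0),L]J$, and $[L(0),L]$ has order three.
The operators $\varepsilon J:H^{-5/2}\to H^{-1/2}$ are uniformly
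bounded and tend to zero strongly as $\varepsilon\to0$. So the same is
true of $[L,J]:H^{1/2}\to H^{-1/2}$.

By (\ref{half}) the function $w'$ is integrable, and $w$ has limits at
both ends. Also $|w|\le C_\varepsilon r^{-1/2}(\|u\|_0+\|v\|_0)$, so
$|w|^2/r$ is integrable and both limits vanish. Thus $\int_0^Tw'=0$.
Let $\varepsilon\to0$ and use dominated convergence. $\blacksquare$

\section{Solutions between the two infinities}

Let $|\eta|_\tau$ be the length of a covector $\eta$ in the metric
$h_\tau$. Denote by $\Psi$ and $\overline\Psi$ the maps of
$T^*N\setminus0$ generated from $\tau=0$ to $\tau=T$ by the
Hamiltonians $-|\eta|_\tau$ and $|\eta|_\tau$. They follow the null
geodesics on the two halves of the light cone. The {\it return map} is
$$
\kappa=\Psi^{-1}\circ\overline\Psi .
$$
It does not depend on $\Omega$. For the metric (\ref{Fr}) it is the
geodesic flow of $N$ at time $2T$. Being homogeneous, $\kappa$ acts on
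the connected compact manifold $S^*N=(T^*N\setminus0)/\mathbb R_+$. We
call it {\it periodic} if $\kappa^p={\rm id}$ on $S^*N$ for some
$p\ge1$, and $p$ always denotes the least such number. Since $\kappa$
preserves the canonical one-form, we then have $\kappa^p={\rm id}$ on
$T^*N\setminus0$ too.

The operator which corresponds to the return map is defined by
\begin{equation}\label{U}
U=\overline W(T)^{-1}W(T),\qquad W'=i\Lambda W,\qquad
\overline W{}'=-i\Lambda\overline W,
\end{equation}
with $W(0)=\overline W(0)=1$. For the metric (\ref{Fr}) one has
$U=\exp(2iT\sqrt{1-\Delta})$.

We need the following standard facts \cite{See,Hor,Tay}. The powers of
$\Lambda(\tau)$ are classical pseudodifferential operators, smooth in
$\tau$. The operators $W(\tau)$, $\overline W(\tau)$ are unitary in
$H^0$, and they and their inverses are uniformly bounded in each $H^s$.
They are Fourier integral operators associated with the two Hamiltonian
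flows, so $U^j$ is associated with $\kappa^{-j}$. A Fourier integral
operator associated with the identity is pseudodifferential. By
Egorov's theorem, conjugation by $W(\tau)$ or $\overline W(\tau)$ takes
a classical pseudodifferential operator to a smooth family of such
operators and transports the principal symbol along the flow.

The next lemma is a version for $U$ of the clustering alternative of
\cite{DG,Hel}.

\medskip
{\bf Lemma 4.} {\it If $\kappa$ is not periodic, then $\ess U$ in $H^0$
is the unit circle. If $\kappa$ is periodic, there is a constant $c$,
$|c|=1$, such that $U^p-c$ has order $-1$, and
$$
\ess U=\{\zeta:\ \zeta^p=c\}.
$$
For $\zeta^p\ne c$ the operator $U-\zeta$ is then Fredholm of index
zero in every $H^s$.}

\medskip
{\bf Proof.} Suppose that some orbit of $\kappa$ in $S^*N$ has at least
$l$ points. Choose a pseudodifferential operator $B$ of order zero
whose principal symbol is nonzero and is supported close enough to one
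of them. By Egorov's theorem $B^*U^jB$ is compact for $0<|j|<l$. Since
$B$ is not compact, there is a weakly null sequence $\psi_i$ with
$\|B\psi_i\|_0=1$. For $|\zeta|=1$ the sequence
$v_i=\sum_{j=0}^{l-1}\zeta^{-j}U^jB\psi_i$ is weakly null, and
\begin{equation}\label{qm}
\|v_i\|_0^2\to l,\qquad
(U-\zeta)v_i=\zeta(\zeta^{-l}U^l-1)B\psi_i .
\end{equation}
So the distance from $\zeta$ to $\ess U$ is at most $2/\sqrt l$. If
$\kappa$ is not periodic, every $l$ is possible, since otherwise
$\kappa^{l!}={\rm id}$. This proves the first assertion.

Let $\kappa$ be periodic. Then $U^p$ is a unitary pseudodifferential
operator, with a principal symbol $c$ of modulus one. To see that $c$
is constant, identify functions with half-densities by means of
$dy^{1/2}$, so that the subprincipal symbol $\sub$ is defined. As $L$
is a real self-adjoint differential operator, $\sub L=0$, and hence
$\sub\Lambda=0$. For operators with principal symbols $b_1,b_2$ the
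Weyl calculus gives
$$
\sub[B_1,B_2]=-i\big(\{b_1,\sub B_2\}+\{\sub B_1,b_2\}\big).
$$
The family $B(\tau)=WBW^{-1}$ satisfies $B'=i[\Lambda,B]$, so
$(\sub B)'=\{|\eta|_\tau,\sub B\}$. Thus $\sub B(0)=0$ if and only if
$\sub B(T)=0$. The same holds for $\overline W$. Now take $B$ of order
one with an arbitrary principal symbol $b$ and with $\sub B=0$. Then
$$
0=\sub(U^pBU^{-p})=\sub\big(B+[U^p,B]U^{-p}\big)=-i\{c,b\}/c .
$$
Hence $dc=0$, and $c$ is constant because $S^*N$ is connected.

If $\zeta^p\ne c$, the product of the commuting operators $U-\zeta$ and
$\sum_{j<p}\zeta^{p-1-j}U^j$ is a nonzero constant plus an operator
compact in $H^s$. So $U-\zeta$ is Fredholm. Its index is zero, since
the set of such $\zeta$ is connected and unbounded.

Finally, $\kappa$ is an isometry of an averaged metric on $S^*N$. So
the fixed set of $\kappa^j$ is nowhere dense for $0<j<p$, and some
orbit has $p$ points. Taking $l=p$ in (\ref{qm}) shows that every root
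of $\zeta^p=c$ lies in $\ess U$. $\blacksquare$

\medskip
The constant $c$, like $\kappa$, depends only on $\hat g$. We can now
match the solutions coming from the two ends.

\medskip
{\bf Theorem 2.} {\it Let $g$ satisfy (\ref{met}), (\ref{asy}), and let
the real number $\lambda$ be such that $\nu_\pm^2>0$ in (\ref{nu}).
Take $\nu_\pm>0$ and put
$$
\zeta(\lambda)=e^{i\pi(\nu_-+\nu_++1)}.
$$
Then $A_\lambda:Y^s\to X^s$ is Fredholm if and only if
$U-\zeta(\lambda)$ is Fredholm in $H^s$, and the indices are equal.}

\medskip
{\bf Proof.} Call two operators equivalent if they are Fredholm
simultaneously and with the same index. Compact perturbations and
isomorphisms preserve the equivalence class. Also, if $B_2$ is onto,
then $v\mapsto(B_1v,B_2v)$ is equivalent to the restriction of $B_1$ to
$\ker B_2$.

The space $Y^s$ is the kernel of the jump
${\bf u}_-(\delta)-{\bf u}_+(\delta)$ on $Y^s_-\oplus Y^s_+$. By Lemma 2
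the jump maps onto $E^{s+1/2}$. So $A_\lambda$ is equivalent to
$$
(u_-,u_+)\mapsto\big(A_\lambda u_-,\ A_\lambda u_+,\
{\bf u}_-(\delta)-{\bf u}_+(\delta)\big).
$$
Substitute $u_\pm=G_\pm\tilde u_\pm$. By (\ref{nu}) and Lemma 2, the
first two components become
$(\tilde D_\pm-\nu_\pm^2+\frac14)\tilde u_\pm$ up to compact operators.
These maps are onto by Lemma 1(b). We may therefore restrict the jump
to their kernels,
$$
\tilde u_-=j_{\nu_-}(\tau\Lambda(0))\varphi_-,\qquad
\tilde u_+=j_{\nu_+}((T-\tau)\Lambda(T))\varphi_+,\qquad
\varphi_\pm\in H^{s+1/2}.
$$
Put $\theta_\pm=\pi\nu_\pm/2+\pi/4$. By (\ref{two}) and (\ref{bes}), the
jump multiplied by $S(T)S(\delta)^{-1}$ equals, up to a compact
operator,
\begin{equation}\label{jump}
S(T)\big(\cos\theta_-\,\varphi_-,\ \sin\theta_-\,\Lambda(0)\varphi_-\big)
-\big(\cos\theta_+\,\varphi_+,\ -\sin\theta_+\,\Lambda(T)\varphi_+\big).
\end{equation}

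It remains to diagonalize $S(T)$. We have
$$
(\partial_\tau^2+L)\Lambda^{-1/2}W=
\big[(\Lambda^{-1/2})''+i(\Lambda^{-1/2})'\Lambda
+i(\Lambda^{1/2})'\big]W .
$$
The symbols of order $\frac12$ cancel, so the bracket has order
$-\frac12$. The same is true with $\overline W$. Define an isomorphism
$Z(\tau):H^s\oplus H^s\to E^{s+1/2}$ by
$$
Z(\tau)(\alpha_1,\alpha_2)=
\big(\Lambda^{-1/2}(\alpha_1+\alpha_2),\
i\Lambda^{1/2}(\alpha_1-\alpha_2)\big).
$$
The Cauchy data of $\Lambda^{-1/2}(W\alpha_1+\overline W\alpha_2)$
differ from $Z(\tau)(W\alpha_1,\overline W\alpha_2)$ by a term bounded
in $E^{s+3/2}$. Hence Duhamel's formula shows that
$$
S(T)Z(0)-Z(T)\,{\rm diag}\big(W(T),\overline W(T)\big)
$$
is bounded into $E^{s+3/2}$, and so compact into $E^{s+1/2}$. Apply
$Z(T)^{-1}$ to (\ref{jump}) and take
$\frac12\Lambda(0)^{1/2}\varphi_-$, $\frac12\Lambda(T)^{1/2}\varphi_+$
as the unknowns. Up to a compact operator we obtain
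$$
\begin{pmatrix}
e^{-i\theta_-}W(T)&-e^{i\theta_+}\\
e^{i\theta_-}\overline W(T)&-e^{-i\theta_+}
\end{pmatrix}
\quad\mbox{in }H^s\oplus H^s .
$$
Elimination of the second unknown leaves
$e^{-i\theta_-}\overline W(T)\big(U-e^{2i(\theta_-+\theta_+)}\big)$, and
$e^{2i(\theta_-+\theta_+)}=\zeta(\lambda)$. $\blacksquare$

\medskip
Weak solutions of a hyperbolic equation need not be smooth. The next
lemma takes the place of elliptic regularity.

\medskip
{\bf Lemma 5.} {\it In Theorem 2 let $\kappa$ be periodic and
$\zeta(\lambda)^p\ne c$. If $\sigma<s$, $u\in Y^\sigma$ and
$A_\lambda u\in X^s$, then $u\in Y^s$. Every real $u\in Y^0$ with
$A_\lambda u=0$ gives by (\ref{subs}) a smooth solution of (\ref{KG}),
(\ref{L2}) with a finite action.}

\medskip
{\bf Proof.} By Theorem 2 and Lemma 4, $A_\lambda$ has index zero for
all $s$. Its kernel in $Y^s$ lies in its kernel in $Y^\sigma$. Since
$X^s$ is dense in $X^\sigma$, the natural map
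$X^s/A_\lambda Y^s\to X^\sigma/A_\lambda Y^\sigma$ is onto. Comparing
dimensions, we see that the kernels coincide and that this map is
injective. So $A_\lambda u=A_\lambda v$ with $v\in Y^s$, and
$u-v\in Y^s$.

If $A_\lambda u=0$, then $u\in Y^s$ for all $s$. Since
$r^{-2}Q_\lambda$ is smooth on $M$, the equation shows that $u$ is
smooth. The condition (\ref{L2}) holds because $\rho$ is bounded.
Further, $r^2u''=Du-r^2Lu\in X^0$. Sum the inequality
$$
\int_I\|u'\|_0^2\,d\tau\le
C\int_I\big(|I|^{-2}\|u\|_0^2+|I|^2\|u''\|_0^2\big)d\tau
$$
over the dyadic intervals in $r$. We get
$\int_0^T\|u'\|_0^2d\tau<\infty$. By (\ref{asy}),
$$
\Omega^{n-1}\big(|f'|^2+|d_yf|^2\big)\le
C\big(|u'|^2+|d_yu|^2+r^{-2}|u|^2\big),
$$
and the right side is integrable with respect to $d\tau\,dy$. So each
term of (\ref{act}) converges absolutely. $\blacksquare$

\section{Solutions on asymptotically de Sitter spaces}

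Let $\ell_\pm>0$ and put $\lambda_*=n^2/(4\max\ell_\pm^2)$. For
$\lambda<\lambda_*$ both numbers
$\nu_\pm=\sqrt{n^2/4-\lambda\ell_\pm^2}$ are positive. When $\kappa$ is
periodic we define
\begin{equation}\label{Sig}
\Sigma=\big\{\lambda<\lambda_*:\ e^{i\pi p(\nu_-+\nu_++1)}=c\big\},
\end{equation}
with the constant $c$ of Lemma 4. The sum $\nu_-+\nu_+$ is strictly
monotone and unbounded, so $\Sigma$ is a sequence tending to $-\infty$.

\medskip
{\bf Theorem 3.} {\it Let $g$ satisfy (\ref{met}), (\ref{asy}) with
$\ell_\pm>0$. Then $-\square$ is essentially self-adjoint on
$C_0^\infty(M)$. Denote its closure by $P$.

(i) If $\kappa$ is not periodic, the spectrum of $P$ is $\mathbb R$.

(ii) If $\kappa$ is periodic, then
$$
\ess P=\Sigma\cup[\lambda_*,\infty).
$$
The spectrum below $\lambda_*$ is pure point. Each point of $\Sigma$ is
an eigenvalue of infinite multiplicity or a limit of eigenvalues. The
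other eigenvalues below $\lambda_*$ are isolated and of finite
multiplicity, and their real eigenfunctions are smooth and have a
finite action.}

\medskip
{\bf Proof.} The function $\rho$ lies between two positive constants.
So (\ref{subs}) identifies $L^2(M)$ with $X^0$, and the maximal domain
$\{f\in L^2:\square f\in L^2\}$ with $Y^0$. On this domain
\begin{equation}\label{sym}
(\square f_1,f_2)_{L^2(M)}=(A_0u_1,u_2)_{X^0}.
\end{equation}
By Lemma 3 the maximal operator is symmetric. It is the adjoint of the
operator on $C_0^\infty(M)$, which is therefore essentially
self-adjoint.

Thus $\lambda\in\ess P$ if and only if $A_\lambda:Y^0\to X^0$ is not
Fredholm. For $\lambda<\lambda_*$ Theorem 2 turns this into the
condition $\zeta(\lambda)\in\ess U$, and Lemma 4 describes that set.

For $\lambda\ge\lambda_*$ we have $\nu_\pm^2=-\omega^2\le0$ at one of
the ends. Near that end take
$$
u_k=k^{-1/2}\,r^{1/2+i\omega}\,\chi(k^{-1}\ln r),\qquad
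0\ne\chi\in C_0^\infty(-2,-1),
$$
with large $k$. These functions have a constant norm in $X^0$ and tend
to zero weakly. Since
$r^2\partial_r^2r^{1/2+i\omega}=(-\omega^2-\frac14)r^{1/2+i\omega}$ and
$r^2Lu_k\to0$, (\ref{nu}) gives $A_\lambda u_k\to0$ in $X^0$. So
$\lambda\in\ess P$.

This proves (i) and the formula in (ii). In case (ii) the spectrum
below $\lambda_*$ is countable, hence pure point. The remaining
assertions follow from the definition of the essential spectrum and
from Lemma 5. $\blacksquare$

\medskip
{\bf Example 1.} Take the metric (\ref{Fr}) with $a=C\cosh t$ and the
unit sphere $N=S^3$. Then $\ell_\pm=1$, $T=\pi/C$, and $U$ has the
eigenvalues $e^{2\pi i(j+1)/C}$, $j=0,1,\dots$ If $C=p/d$ in lowest
terms, then $\kappa$ has period $p$, $c=1$ and
$$
\Sigma=\Big\{\frac94-\nu^2:\ \nu>0,\ \nu+\frac12\in\frac1p\mathbb Z\Big\}.
$$
For $C=1$ these are the de Sitter values $2,0,-4,\dots$ of
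\cite{Koz,KV}. For irrational $C$, however close to $1$, the spectrum is
$\mathbb R$.

\medskip
{\bf Example 2.} Multiply the de Sitter metric by any smooth positive
function on $[0,\pi]\times S^3$ which equals $1$ on the boundary. The
variables no longer separate in general, but $U$ and $\ell_\pm$ do not
change. The essential spectrum below $9/4$ is still $2,0,-4,\dots$

\medskip
{\bf Example 3.} Suppose that the light rays from each point of past
infinity meet at one point of future infinity, and that this defines a
diffeomorphism of $N$. Then $\Psi$ and $\overline\Psi$ both equal its
cotangent lift, so $\kappa={\rm id}$ and case (ii) holds. For $n=2$
LeBrun and Mason \cite{LM} constructed an infinite-dimensional family
of conformal structures with this property.

\section{Solutions on rapidly expanding spaces}

Now let $\ell_\pm=0$. Among the metrics (\ref{Fr}), (\ref{Hub}) these
are exactly those with $v_q\to\infty$, the case considered in Theorem 1
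of \cite{KV}. We have $\nu_\pm=n/2$ and $\zeta(\lambda)=(-1)^{n+1}$ for
every $\lambda$. So a single condition controls all masses.

\medskip
{\bf Theorem 4.} {\it Fix the metric $\hat g=d\tau^2-h_\tau$. The
following two properties are equivalent.

(a) The return map is periodic and $c\ne(-1)^{p(n+1)}$.

(b) For every $\Omega$ satisfying (\ref{asy}) with $\ell_\pm=0$, the
operator $-\square$ of the metric $\Omega^2\hat g$ is essentially
self-adjoint on $C_0^\infty(M)$ and its closure has a compact
resolvent.

If they hold, then for every such $\Omega$ the space $L^2(M)$ has an
orthonormal basis $f_j$, $j\in\mathbb Z$, of real smooth solutions of
$\square f_j+\lambda_jf_j=0$ with a finite action. Here
$\lambda_j\to\pm\infty$ as $j\to\pm\infty$, and every solution of
(\ref{KG}), (\ref{L2}) is a finite linear combination of the $f_j$.}

\medskip
{\bf Proof.} Assume (a). Let $f$ belong to the maximal domain, that is,
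$\rho u\in X^0$ and $\rho^{-1}A_0u\in X^0$. The main step is to show
that $u\in Y^0$.

Put $\nu=n/2$ and fix $0<\varepsilon<\min(\nu,1)$. Since
$r\partial_r\ln\rho\to0$, we have $r^\varepsilon\le C\rho$, and so
$r^\varepsilon u\in X^0$. Also $A_0u\in X^0$. Therefore
$$
r^2u''-Q_0u=A_0u-r^2Lu\in X^{-2}.
$$
Let $\chi(r)$ be a cutoff to a small neighborhood of one end, equal to
$1$ near that end. Write $\chi u=r^{1/2}B(z)$ with $z=-\ln r$, and
extend $B$ by zero. With ${\cal H}=L^2(\mathbb R;H^{-2})$ we obtain
$$
B_{zz}-\nu^2B=bB+F,\qquad F\in{\cal H},\qquad
B\in e^{\varepsilon|z|}{\cal H}.
$$
Here $b=Q_0+\frac14-\nu^2$ on the support of $\chi$ and $b=0$
elsewhere. By (\ref{nu}) the norm of $b$ as a multiplier in $H^{-2}$
can be made arbitrarily small.

Let $K$ be convolution with $-e^{-\nu|z|}/(2\nu)$. It is bounded in
${\cal H}$ and in $e^{\varepsilon|z|}{\cal H}$, and the latter space
contains no nonzero solution of $B_{zz}=\nu^2B$. Hence $(1-Kb)B=KF$.
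The Neumann series for $(1-Kb)^{-1}$ converges in both spaces, so
$B\in{\cal H}$. Doing this at both ends we get $u\in X^{-2}$, and then
$u\in Y^{-2}$. Lemma 5 gives $u\in Y^0$.

Now (\ref{sym}) and Lemma 3 show that the maximal operator is
symmetric, which proves essential self-adjointness. By the closed graph
theorem the map $f\mapsto u$ is continuous from the maximal domain to
$Y^0$. Since $\rho\to0$ at the ends, the map $u\mapsto\rho u$ is
compact from $Y^0$ to $X^0$ by Lemma 2. As
$\|f\|_{L^2(M)}=\|\rho u\|_{X^0}$, the domain is compactly embedded in
$L^2(M)$. This is (b).

The operator is real, so it has an orthonormal basis of real
eigenfunctions. They are smooth and have a finite action by Lemma 5.
Test functions which oscillate rapidly in $\tau$, or in $y$, show that
the operator is unbounded above and below. This gives
$\lambda_j\to\pm\infty$. A solution of (\ref{KG}), (\ref{L2}) lies in
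the maximal domain, hence in a finite-dimensional eigenspace.

Now assume that (a) fails. By Lemma 4, $(-1)^{n+1}\in\ess U$. So by
Theorem 3 the point $0$ is in the essential spectrum of every
asymptotically de Sitter metric $\Omega^2\hat g$. We construct a factor
$\Omega(\tau)$ which violates (b), with the same function $\rho(r)$ at
both ends. Start with any smooth $\Omega$ on $r\ge r_1=\delta/2$ such
that $\rho=1/2$ near $r_1$.

Suppose that $\Omega$ has been fixed for $r\ge r_k$, that $\rho=2^{-k}$
near $r_k$, and that functions $\phi_1,\dots,\phi_{k-1}$ supported in
$r>r_k$ have been chosen. Continue $\rho$ as the constant $2^{-k}$. For
this metric $0$ is in the essential spectrum and $C_0^\infty(M)$ is a
core. So there is $\phi_k\in C_0^\infty(M)$ such that, in $L^2(M)$,
\begin{equation}\label{bad}
\|\phi_k\|=1,\qquad\|\square\phi_k\|\le1,\qquad
|(\phi_k,\phi_j)|\le\frac12\quad(j<k).
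\end{equation}
Keep $\rho=2^{-k}$ until $r$ is below the support of $\phi_k$. Then
lower $\rho$ monotonically to $2^{-k-1}$, so slowly that
$|(r\partial_r)^i\ln\rho|\le1/k$ for $i=1,2$. Choose
$r_{k+1}\le r_k/2$ beyond this transition.

The resulting $\Omega$ satisfies (\ref{asy}) with $\ell_\pm=0$, and
(\ref{bad}) holds for it for all $k$. The sequence $\phi_k$ is bounded
in the graph norm and has no subsequence convergent in $L^2(M)$. Hence
no self-adjoint extension has a compact resolvent. $\blacksquare$

\medskip
{\bf Example 4.} Take the scale factor $a(t)=C\exp(\alpha t^{2k})$ of
\cite{KV}, with $\alpha>0$ and a positive integer $k$. It satisfies
(\ref{Hub}) with $\ell_\pm=0$, and
$$
T=\frac{2\,\Gamma(1+\frac1{2k})}{C\alpha^{1/(2k)}} .
$$
Let $N=\mathbb{RP}^3$ with curvature $1$. Its geodesics close at length
$\pi$, and the eigenvalues of $\sqrt{1-\Delta}$ are the odd positive
integers. If $T=\pi/2$, then $\kappa={\rm id}$ and $U=-1$, so (a)
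holds. More generally, let $T/\pi$ be a fraction with an odd numerator
and an even denominator. Then $U$ has a finite spectrum which does not
contain $1$, and (a) holds by Lemma 4.

Thus for a dense set of values of $C$ the entire mass spectrum of this
universe is discrete, while for generic $C$ it is dense by Theorem 1.
In the first case all the conclusions of Theorem 4 remain true after
the metric is multiplied by an arbitrary smooth positive function on
$[0,T]\times N$.

\section{Discussion and Conclusions}

{\bf 1.} The action vanishes on the solutions of Lemma 5, as was noted
for de Sitter space in \cite{KV2}. Indeed, integration by parts reduces
(\ref{act}) to boundary terms bounded by
$C\|u\|_0(\|u'\|_0+r^{-1}\|u\|_0)$. This expression is integrable with
respect to $d\tau/r$, so it tends to zero along a sequence at each end.

\medskip
{\bf 2.} Consider the equation $\square f+\xi Rf+\lambda f=0$, where
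the scalar curvature $R$ equals $n(n+1)$ on the unit de Sitter space.
The conformal transformation law for $R$ and (\ref{asy}) give
$\rho^2R\to n(n+1)$. The only change in the proofs is that $n^2/4$ in
(\ref{nu}) is replaced by $\nu^2=n^2/4-n(n+1)\xi$. For $\nu>0$
Theorem 4 then holds with the condition $c\ne e^{i\pi p(2\nu+1)}$. In
the conformal class of four-dimensional de Sitter space one has $U=1$.
So for $0<\xi<1/6$ every rapidly expanding metric of this class has a
discrete mass spectrum.

\medskip
{\bf 3.} Some questions are not answered here. Theorem 3(i) finds the
spectrum but not its type, and does not assert that square integrable
solutions exist. In Theorem 3(ii) smoothness of eigenfunctions is not
proved at the points of $\Sigma$. Theorem 4 concerns a whole conformal
class. When (a) fails, as it does for the metrics (\ref{Fr}) with
$N=S^3$, it does not exclude a discrete spectrum for a particular
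$\Omega$.

\medskip
We have seen that quantization of mass by the condition (\ref{L2}) does
not require any symmetry of the metric. For the manifolds considered
here it is governed by the periodic return of light rays. Natural next
problems are the asymptotics of the masses $\lambda_j$ in Theorem 4 and
the analogous criterion for the Dirac operator.

\end{document}
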